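\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\struct}{Struct}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\sone}{{S^1}}
\newcommand{\x}{\times}
\newcommand{\CS}{{C\mspace{-1mu}S}}
\newcommand{\Ch}{{C\mspace{-1mu}h}}
\newcommand{\dK}{\check{\mathcal K}^{-1}}
\newcommand{\dL}{\check{\mathcal L}^{-1}}
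\newcommand{\hK}{\widehat K}
\newcommand{\hint}{\widehat{\int_\sone}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\begin{document}

\title[The $\Omega$ model for odd differential $K$-theory]
{A Short Proof that the $\Omega$ Model is Odd Differential $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hekmati, Murray, Schlegel and Vozzo showed that structured $\Omega$ vector
bundles define odd differential $K$-theory, up to a unique natural isomorphism.
We give a short proof based on one computation: the product of a function $f$
with any Chern character form is a string potential, and for $f=1$ this
potential comes from a gauge transformation. Since the Chern character is
multiplicative, such products span all even forms. These facts are enough to
compare the $\Omega$ model with any other. The complex and Hermitian cases are
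treated together, and the conjecture of Tradler--Wilson--Zeinalian follows.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

A class in a differential cohomology theory determines both a cohomology class
on a manifold and a closed form representing it. Hopkins and Singer \cite{HS}
showed that every generalised cohomology theory has such a refinement, and Bunke
and Schick \cite{BS1} gave axioms for it. For complex $K$-theory the axioms
determine the even part. The odd part is only determined once an integration
over the circle has been specified.

Simons and Sullivan \cite{SS} built the even part from vector bundles with
connection, identifying two connections when their Chern--Simons form is exact.
Hekmati, Murray, Schlegel and Vozzo \cite{HMSV} (see also \cite{Sch}) built an
odd analogue, the \emph{$\Omega$ model}, from bundles whose structure group is a
based loop group. Their main theorem identifies it with odd differential
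$K$-theory. They deduced the same for the differential extension of Tradler,
Wilson and Zeinalian \cite{TWZ1}, as those authors had conjectured. The
conjecture was later proved again in \cite{TWZ2} by constructing integration
maps explicitly; see also \cite{Schl}.

The cycles in these models carry no auxiliary differential form, so one has to
show that every form is a transgression form. In the even case this is known as
the Venice lemma \cite{SS,PT,BP,Park}. The proofs in \cite{SS,PT,TWZ1,HMSV} are
inductions on the degree, in which one realises the top term and then corrects
the lower ones. In \cite{HMSV} there are three further steps. Inverses of
structured $\Omega$ bundles are constructed from the path fibration and the
Higgs field holonomy. The potentials of flat data are identified with Chern
characters through Bott periodicity. Finally the model is compared with
differential $K$-theory, by way of the Simons--Sullivan theorem and the
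Bunke--Schick uniqueness theorem.

In this paper we prove the theorem of \cite{HMSV} from a single formula. Given a
connection $\nabla^V$ on a bundle over $M$ and a function $f$, we write down a
connection over $M\x\sone$ whose string potential is exactly
\[
f\,\Ch(\nabla^V).
\]
Sums of such forms make up an algebra containing all functions and all forms
$dx\wedge dy$. Hence they exhaust the even forms, and no induction is needed.
For $f=1$ the same connection is gauge equivalent to the one for $f=0$, so Chern
characters act trivially on the $\Omega$ model. These two facts show directly
that the comparison map is bijective. The axioms for the $\Omega$ model are then
inherited from the model with which it is compared, so inverses and flat data
play no part. We use only classical $K$-theory, Chern--Weil theory, and the
axioms and existence of differential $K$-theory. In particular we use neither
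the Simons--Sullivan theorem nor the uniqueness theorem.

Several ingredients are borrowed. The model, the comparison map and the
deduction of the conjecture are those of \cite{HMSV}. The line bundles with
connection form $x\,dy$ appear in \cite{SS,PT}, and the argument for
Corollary~\ref{cor:inverses} is that of Pingali and Takhtajan \cite{PT}. Our
gauge transformation is Bott's loop $e^{2\pi itP}$, whose transgression form is
computed in \cite[Theorem 3.5]{TWZ1}. The cycle map of Lemma~\ref{lem:cycle} is
well known (see \cite{Bu}), and we include a proof in the manner of \cite{BS1}.
Our contribution is the use of the products $f\,\Ch(\nabla^V)$ to carry the
whole argument.

The paper is organised as follows. Section~\ref{S:omega} recalls $\Omega$
bundles and their relation to odd $K$-theory, and Section~\ref{S:string}
contains the computation. The main theorem is Theorem~\ref{thm:main} of
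Section~\ref{S:model}, and its uniqueness statement is
Proposition~\ref{prop:unique}, where we also repair a small gap in the
definition of the integration map in \cite{HMSV}. Section~\ref{S:TWZ} treats the
Tradler--Wilson--Zeinalian model.

\subsection*{Terminology and conventions}
Everything is smooth, $M$ and $X$ are compact manifolds with corners, and vector
bundles are complex. We treat two cases at once. In the \emph{complex case},
$G_n=GL(n)$ and functions and forms are complex-valued. In the \emph{Hermitian
case}, $G_n=U(n)$, functions and forms are real-valued, and bundles carry
metrics which are respected by all connections, framings, embeddings and
isomorphisms. Ranks are locally constant, and can always be made constant by
adding a trivial bundle.

We put $\sone=\RR/2\pi\ZZ$ and $M_0=M\x\{0\}\subset M\x\sone$, and write
$\pr\colon M\x\sone\to M$ for the projection. In a fibre integral over $\sone$
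the factor $d\theta$ is placed on the right, so that $\int_\sone$ commutes with
$d$. In a fibre integral over $[0,1]$ the factor $dt$ is placed on the left.

\section{$\Omega$ vector bundles}\label{S:omega}

We begin with the finite rank description of $\Omega$ bundles, which is the one
we shall work with.

\begin{definition}
A \emph{framed bundle} is a vector bundle $E\to M\x\sone$ with a trivialisation
over $M_0$. Isomorphisms of framed bundles are required to preserve these
trivialisations. A connection on $E$ is \emph{framed} if it restricts to the
trivial connection over $M_0$.
\end{definition}

A map $g\colon M\to G_n$ determines a framed bundle $E_g$, whose sections are
the functions $v\colon M\x\RR\to\CC^n$ with
$v(m,\theta+2\pi)=g(m)v(m,\theta)$. Fix a real function $\alpha$ on $[0,2\pi]$
equal to $0$ near $0$ and to $1$ near $2\pi$. Then
\begin{equation}\label{eqn:nablag}
\nabla^g=d-\alpha(\theta)\,dg\,g^{-1},\qquad 0\le\theta\le2\pi,
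\end{equation}
is a framed connection on $E_g$. Every framed bundle of rank $n$ is isomorphic
to some $E_g$, by parallel transport of the framing around the circle. Homotopic
maps give isomorphic framed bundles, by parallel transport along the homotopy
with respect to a framed connection.

\subsection{Odd $K$-theory}
The group $K^0(M\x\sone)$ is the direct sum of $\pr^*K^0(M)$ and
$\widetilde K^0((M\x\sone)/M_0)=K^{-1}(M)$, and integration
$\int_\sone\colon K^0(M\x\sone)\to K^{-1}(M)$ is the projection to the second
summand. The classical clutching description of odd $K$-theory
\cite[\S\S1.4, 2.4]{At} says that $g\mapsto\int_\sone[E_g]$ is a bijection
$\varinjlim_n[M,G_n]\to K^{-1}(M)$. Together with the preceding paragraph this
gives the following.

\begin{lemma}\label{lem:top}
Every element of $K^{-1}(M)$ is $\int_\sone[E]$ for a framed bundle $E$. If $E$
and $F$ are framed bundles of equal rank with $\int_\sone[E]=\int_\sone[F]$,
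then $E\oplus\ul\CC^k\cong F\oplus\ul\CC^k$ as framed bundles for some $k$.
\qed
\end{lemma}

\subsection{The caloron correspondence}
An \emph{$\Omega$ vector bundle} of rank $n$ over $M$ is a bundle with fibre
$C^\infty(\sone,\CC^n)$ and with structure group the based loop group
$\Omega G_n$. A \emph{module connection} on it is a connection locally of the
form $d+\mathsf A$, where $\mathsf A$ takes values in the loops in
$\operatorname{Lie}(G_n)$ that vanish at $0$. A \emph{Higgs field} is a
fibrewise operator locally of the form $\partial_\theta+\varphi$, where
$\varphi$ takes values in all loops in $\operatorname{Lie}(G_n)$.

Now read the loop parameter as a coordinate on $M\x\sone$. A map
$U\to\Omega G_n$ is the same as an automorphism of the trivial framed bundle
over $U\x\sone$, so the transition functions of an $\Omega$ bundle define a
framed bundle. The transformation laws of $\mathsf A$ and $\varphi$ say exactly
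that $d+\mathsf A+\varphi\,d\theta$ is a framed connection on it. The procedure
can be reversed, since $E_g$ is trivial as a framed bundle over $U\x\sone$
whenever $U$ is contractible. Thus $\Omega$ bundles with a module connection and
a Higgs field are equivalent to framed bundles with a framed connection,
compatibly with direct sums and pullbacks. This is the \emph{caloron
correspondence} of \cite{MV}, and from now on we identify the two kinds of
object.

\section{The string form and the string potential}\label{S:string}

In this section we recall the two differential forms attached to connective data
on an $\Omega$ bundle, and show that the second of them takes every possible
value.

\subsection{Definitions}
A connection $\nabla$ with curvature $R$ has Chern character form
$\Ch(\nabla)=\tr e^{R/2\pi i}$, which is additive under direct sums and
multiplicative under tensor products. Two connections on one bundle have the
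Chern--Simons form
\begin{equation}\label{eqn:CS}
\CS(\nabla,\nabla')
=\int_0^1\tr\Big(\frac{\nabla'-\nabla}{2\pi i}\wedge e^{R_t/2\pi i}\Big)\,dt,
\end{equation}
where $R_t$ is the curvature of $(1-t)\nabla+t\nabla'$. We use its standard
properties \cite[\S1]{SS}. It is the fibre integral of the Chern character form
of this path, regarded as a connection over $[0,1]\x X$, and any other path with
the same endpoints gives the same result modulo exact forms. It is natural and
additive under direct sums, it satisfies
$d\CS(\nabla,\nabla')=\Ch(\nabla')-\Ch(\nabla)$, and
\begin{equation}\label{eqn:cocycle}
\CS(\nabla,\nabla')+\CS(\nabla',\nabla'')=\CS(\nabla,\nabla'')
\quad\text{modulo exact forms}.
\end{equation}

\begin{definition}
Let $\nabla$ and $\nabla'$ be framed connections on a framed bundle. The
\emph{string form} and the \emph{string potential} are
\[
s(\nabla)=\int_\sone\Ch(\nabla),\qquad
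\cS(\nabla,\nabla')=\int_\sone\CS(\nabla,\nabla')\in\Omega^{even}(M)/\im d.
\]
\end{definition}

Thus $d\cS(\nabla,\nabla')=s(\nabla')-s(\nabla)$, and $\cS$ is natural, is
additive under direct sums and satisfies \eqref{eqn:cocycle}.

\subsection{Prescribing the string potential}
The following lemma is the computation on which the paper rests.

\begin{lemma}\label{lem:key}
Let $\nabla^V$ be a connection on a bundle $V\to M$. There is a trivial framed
bundle $\ul\CC^n$ with framed connections $\nabla_f$, one for each
$f\in C^\infty(M)$, such that
\[
\cS(d,\nabla_f)=f\,\Ch(\nabla^V).
\]
Moreover, an automorphism of this framed bundle takes $\nabla_0$ to $\nabla_1$.
\end{lemma}

\begin{proof}
Choose a bundle $W$ with connection $\nabla^W$ such that $V\oplus W=M\x\CC^n$.
Write $\nabla^V\oplus\nabla^W=d+B$, and let $P$ be the projection onto $V$. Fix
a closed interval $J\subset(0,2\pi)$, a function $\rho\colon\sone\to[0,1]$ with
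$\rho(0)=0$ and $\rho|_J=1$, and a real function $\psi$ supported in $J$ with
integral $1$. Put
\[
\nabla_f=d+\rho(\theta)B+2\pi i\,fP\,\psi(\theta)\,d\theta .
\]

The connections $d$ and $\nabla_0$ are pulled back along
$\id\x\rho\colon M\x\sone\to M\x[0,1]$. The $d\theta$ component of
$\CS(d,\nabla_0)$ therefore has the form
$\beta(\rho(\theta))\wedge\rho'(\theta)\,d\theta$, for a family $\beta(r)$ of
forms on $M$. Its integral around the circle is zero, so $\cS(d,\nabla_0)=0$.

The difference $\nabla_f-\nabla_0$ is a multiple of $d\theta$ supported over
$J$. To evaluate \eqref{eqn:CS} we thus need $R_t$ only over $J$ and only modulo
$d\theta$, and there it equals $R^V\oplus R^W$. Hence
\[
\CS(\nabla_0,\nabla_f)
=f\tr\big(Pe^{(R^V\oplus R^W)/2\pi i}\big)\wedge\psi\,d\theta
=f\,\Ch(\nabla^V)\wedge\psi\,d\theta ,
\]
and integrating over the circle proves the formula.

Finally let $u=\exp\big(2\pi iP\int_0^\theta\psi\big)$ for $0\le\theta\le2\pi$.
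Since $e^{2\pi iP}=1$, we have $u=1$ outside $M\x J$, so $u$ is an automorphism
of the framed bundle. Over $J$ the projection $P$ is parallel for $\nabla_0$, so
$u^{-1}\circ\nabla_0\circ u=\nabla_0+2\pi iP\psi\,d\theta=\nabla_1$.
\end{proof}

\begin{theorem}\label{thm:venice}
Every element of $\Omega^{even}(M)/\im d$ equals $\cS(d,\nabla)$ for a framed
connection $\nabla$ on a trivial framed bundle.
\end{theorem}

\begin{proof}
As $\Ch$ is multiplicative, the finite sums of forms $f\,\Ch(\nabla^V)$ make up
a $C^\infty(M)$-subalgebra of $\Omega^{even}(M)$. It contains $1$, and for real
functions $x,y$ on $M$ it contains
\[
\Ch(d+2\pi i\,x\,dy)-1=dx\wedge dy .
\]
By a partition of unity, every even form is a finite sum of forms
$f\,dx_1\wedge\dots\wedge dx_{2k}$ with $x_j$ real functions on $M$. So the
subalgebra is all of $\Omega^{even}(M)$. Now apply Lemma~\ref{lem:key} to each
summand and take the direct sum.
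\end{proof}

\section{The $\Omega$ model for odd differential $K$-theory}\label{S:model}

We now recall what has to be proved, define the $\Omega$ model and its action of
forms, and compare it with differential $K$-theory.

\subsection{Differential extensions}
The axioms are those of Bunke and Schick \cite[\S1]{BS1}, with degrees read
modulo $2$.

\begin{definition}
A \emph{differential extension} of $K^j$ is a contravariant functor $\hK^j$ from
compact manifolds to abelian groups, with natural homomorphisms $\widehat{ch}$
(the \emph{curvature}) to closed forms of parity $j$, $\widehat I$ (the
\emph{underlying class}) and $\widehat a$ (the \emph{action of forms}). We
require that $\widehat{ch}(x)$ represent $ch(\widehat Ix)$, that
$\widehat{ch}\circ\widehat a=d$, and that the sequence
\begin{equation}\label{eqn:exact}
K^{j-1}(M)\xrightarrow{\;ch\;}\Omega^{j-1}(M)/\im d
\xrightarrow{\;\widehat a\;}\hK^j(M)
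\xrightarrow{\;\widehat I\;}K^j(M)\longrightarrow0
\end{equation}
be exact. A \emph{model for differential $K$-theory} consists of extensions in
both degrees and natural homomorphisms
$\hint\colon\hK^j(M\x\sone)\to\hK^{j-1}(M)$. These must vanish on $\im\pr^*$,
change sign under reflection of the circle, and commute with $\widehat{ch}$,
$\widehat I$ and $\widehat a$, where forms and $K$-classes are integrated as
above.
\end{definition}

Models with real forms exist \cite{HS,BS2}, and one obtains a model with complex
forms by adding the direct summand $i\,\Omega^{j-1}(M;\RR)/\im d$. We fix an
arbitrary model $\hK^\bullet$.

In any differential extension, a class $x$ on $[0,1]\x X$ satisfies the
\emph{homotopy formula}
\begin{equation}\label{eqn:homotopy}
x|_{t=1}-x|_{t=0}=\widehat a\Big(\int_0^1\widehat{ch}(x)\Big).
\end{equation}
Indeed, by \eqref{eqn:exact} $x$ is the sum of a class pulled back from $X$ and
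a class $\widehat a(\beta)$. For the first both sides vanish, and for the second
the formula is Stokes' theorem.

\begin{lemma}\label{lem:cycle}
There is a unique natural way to assign a class $\cyc{E,\nabla}\in\hK^0(X)$,
with underlying class $[E]$ and curvature $\Ch(\nabla)$, to each isomorphism
class of bundle with connection over $X$. This assignment is additive, and
\begin{equation}\label{eqn:cycle}
\cyc{E,\nabla'}-\cyc{E,\nabla}=\widehat a\big(\CS(\nabla,\nabla')\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gr_N$ be the manifold of all linear subspaces of $\CC^N$, and give its
tautological bundle the connection obtained from $d$ by orthogonal projection.
The odd cohomology of $\Gr_N$ vanishes, so by the axioms exactly one
$u_N\in\hK^0(\Gr_N)$ has the underlying class and curvature of this bundle. For
the same reason $u_{N+N'}$ restricts to $u_N+u_{N'}$ on $\Gr_N\x\Gr_{N'}$, and
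$u_N$ vanishes at the zero subspace.

An embedding $e\colon E\to X\x\CC^N$ gives a map $f_e\colon X\to\Gr_N$ and a
pulled back connection $\nabla^e$ on $E$. Put
\[
\cyc{E,\nabla}=f_e^*u_N+\widehat a\big(\CS(\nabla^e,\nabla)\big).
\]
This has the required underlying class and curvature. It is natural and additive
in the triple $(E,\nabla,e)$, and is unchanged when a summand is added to
$\CC^N$. Two embeddings $e,e'$ are joined in $\CC^N\oplus\CC^{N'}$ by
$\big(\cos(\frac{\pi t}2)\,e,\ \sin(\frac{\pi t}2)\,e'\big)$. The resulting
class on $[0,1]\x X$ has curvature $\Ch(\nabla)$, which contains no $dt$. So
$\cyc{E,\nabla}$ is independent of $e$ by \eqref{eqn:homotopy}, and
\eqref{eqn:cycle} follows from \eqref{eqn:cocycle}.

Any other assignment takes the value $u_N$ on the tautological bundle and
satisfies \eqref{eqn:cycle} by \eqref{eqn:homotopy}. It is therefore given by
the same formula.
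\end{proof}

In particular, $(E,[\nabla])\mapsto\cyc{E,\nabla}$ is the map $\Phi_0$ by which
\cite{HMSV} identifies the Simons--Sullivan model with $\hK^0$.

\subsection{Structured $\Omega$ vector bundles}
Call two framed connections on a framed bundle \emph{equivalent} if
$\cS(\nabla,\nabla')=0$. By \eqref{eqn:cocycle} this is an equivalence relation.

\begin{definition}[\cite{HMSV}]
A \emph{structured $\Omega$ vector bundle} is a framed bundle with an
equivalence class of framed connections. Their isomorphism classes form a
semigroup $\struct(M)$ under direct sum. The \emph{$\Omega$ model} $\dK(M)$ is
the subgroup of elements of rank zero in the Grothendieck group of $\struct(M)$.
\end{definition}

We write $[E,\nabla]$ for a class in the Grothendieck group, and
$\ul n=[\ul\CC^n,d]$. The curvature and underlying class of an element
$x=[E,\nabla]-[F,D]$ of $\dK(M)$ are
\[
S(x)=s(\nabla)-s(D),\qquad \check I(x)=\int_\sone\big([E]-[F]\big).
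\]

\subsection{The action of forms}
A form acts by changing the connection by that amount of string potential.

\begin{proposition}\label{prop:action}
There is a natural homomorphism
$\check a\colon\Omega^{even}(M)/\im d\to\dK(M)$ such that
\begin{equation}\label{eqn:action}
\check a\big(\cS(\nabla,\nabla')\big)=[E,\nabla']-[E,\nabla]
\end{equation}
for all framed connections $\nabla,\nabla'$ on any framed bundle $E$. It
vanishes on $ch(K^0(M))$, and its image contains $\ker\check I$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:venice}, every form is a string potential. If
$\cS(\nabla,\nabla')=\cS(D,D')$ for framed connections on $E$ and on $F$, then
$\cS(\nabla\oplus D',\nabla'\oplus D)=0$, whence
$[E,\nabla']-[E,\nabla]=[F,D']-[F,D]$. So \eqref{eqn:action} defines a map,
which is natural and additive because $\cS$ is.

In the notation of Lemma~\ref{lem:key} we have
$\check a(\Ch(\nabla^V))=[\ul\CC^n,\nabla_1]-[\ul\CC^n,\nabla_0]=0$. Hence
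$\check a$ vanishes on $ch(K^0(M))$.

If $x=[E,\nabla]-[F,D]$ lies in $\ker\check I$, then by Lemma~\ref{lem:top} we
may take $E=F$ after adding a trivial bundle to both. Then
$x=\check a(\cS(D,\nabla))$.
\end{proof}

Taking $E$ trivial and $\nabla=d$ in \eqref{eqn:action} shows that $\check a$ is
the action of forms used in \cite{HMSV}.

\subsection{Odd differential $K$-theory}
We can now prove the main theorem, in both the complex and the Hermitian case.

\begin{theorem}\label{thm:main}
The quadruple $(\dK,S,\check I,\check a)$ is a differential extension of odd
$K$-theory. For every model $\hK^\bullet$ of differential $K$-theory, the
formula
\[
\Phi_1\big([E,\nabla]-[F,D]\big)=\hint\big(\cyc{E,\nabla}-\cyc{F,D}\big)
\]
defines a natural isomorphism of differential extensions
$\Phi_1\colon\dK\to\hK^{-1}$.
\end{theorem}

\begin{proof}
Integrating \eqref{eqn:cycle} over the circle gives
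\[
\hint\cyc{E,\nabla'}-\hint\cyc{E,\nabla}
=\widehat a\big(\cS(\nabla,\nabla')\big).
\]
Hence $\Phi_1$ is a well defined natural homomorphism, and
$\Phi_1\check a=\widehat a$ by \eqref{eqn:action}. Since integration commutes
with curvature and underlying class, we also have $\widehat{ch}\,\Phi_1=S$ and
$\widehat I\,\Phi_1=\check I$.

Suppose that $\Phi_1(x)=0$. Then $\check I(x)=0$, so $x=\check a(\omega)$ for
some $\omega$ by Proposition~\ref{prop:action}. Now $\widehat a(\omega)=0$, so
$\omega\in ch(K^0(M))$ by \eqref{eqn:exact}, and the same proposition gives
$x=0$.

Next let $y\in\hK^{-1}(M)$. By Lemma~\ref{lem:top} there is an $x\in\dK(M)$ with
$\check I(x)=\widehat I(y)$. By \eqref{eqn:exact},
$y-\Phi_1(x)=\widehat a(\omega)=\Phi_1(\check a(\omega))$ for some $\omega$.

Thus $\Phi_1$ is bijective and respects the three structure maps, so the axioms
for $\hK^{-1}$ imply those for $\dK$.
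\end{proof}

The isomorphism $\Phi_1$ does not depend on the model. Indeed, an isomorphism
between two models preserves $\cyc{E,\nabla}$ by Lemma~\ref{lem:cycle}, and so
it carries one map $\Phi_1$ to the other. We next show that $\Phi_1$ is the only
isomorphism compatible with the integration given by the caloron
correspondence.

\begin{proposition}\label{prop:unique}
There is exactly one homomorphism $\int_\sone\colon\hK^0(M\x\sone)\to\dK(M)$
such that
\begin{enumerate}
\item $\int_\sone\pr^*y=0$ for all $y\in\hK^0(M)$;
\item $\int_\sone\widehat a(\beta)=\check a\big(\int_\sone\beta\big)$ for all
odd forms $\beta$;
\item $\int_\sone\cyc{E,\nabla}=[E,\nabla]-\ul n$ for every framed bundle $E$ of
rank $n$ with framed connection $\nabla$.
\end{enumerate}
It is natural and satisfies the axioms for an integration map, and $\Phi_1$ is
the only map $\dK(M)\to\hK^{-1}(M)$ with $\Phi_1\circ\int_\sone=\hint$.
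\end{proposition}

\begin{proof}
The map $\Phi_1^{-1}\circ\hint$ is natural and satisfies (1)--(3) and the
axioms. Given $x\in\hK^0(M\x\sone)$, choose a framed bundle $E$ with
$\int_\sone[E]=\int_\sone\widehat I(x)$ and a framed connection $\nabla$ on it.
Then $\widehat I(x)-[E]$ is pulled back from $M$, so
$x=\cyc{E,\nabla}+\pr^*y+\widehat a(\beta)$ for some $y$ and $\beta$ by
\eqref{eqn:exact}. Hence (1)--(3) determine $\int_\sone$. This map is surjective
by (3), which gives the uniqueness of $\Phi_1$.
\end{proof}

\begin{remark}
Composing with $\Phi_0$ gives the uniqueness statement of \cite{HMSV}. In the
arXiv version of that paper the integration map is defined by (1) and (3) alone,
on the grounds that every class vanishing on $M_0$ is represented by a framed
connection. This fails when $\dim M\ge3$, which is why we include (2). The
curvature of a framed connection is divisible by $d\theta$ at points of $M_0$,
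so the degree four part of its Chern character vanishes at those points. But for
a nonzero $3$-form $\gamma$ on $M$, the class $\widehat a(\sin\theta\,\gamma)$
restricts to zero on $M_0$ and has curvature $d\theta\wedge\gamma$ at those
points.
\end{remark}

Although we did not need inverses, their existence is now immediate.

\begin{corollary}\label{cor:inverses}
Every structured $\Omega$ vector bundle is a direct summand of a trivial one.
\end{corollary}

\begin{proof}
Given $(E,\nabla)$, Lemma~\ref{lem:top} provides a framed bundle $F$ such that
$E\oplus F$ is a trivial framed bundle. Choose a framed connection $D$ on $F$.
By Theorem~\ref{thm:venice} some trivial framed bundle has a framed connection
$D'$ with $\cS(d,D')=-\cS(d,\nabla\oplus D)$. Then $\nabla\oplus D\oplus D'$ is
equivalent to $d$.
\end{proof}

\section{The Tradler--Wilson--Zeinalian model}\label{S:TWZ}

In this section we work in the Hermitian case. A map $g\colon M\to U(n)$ has odd
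Chern character form $\Ch(g)=\CS(d,d+g^{-1}dg)$, and $\Ch(g^{-1})=-\Ch(g)$
\cite[\S2]{TWZ1}. For a homotopy $g_t$, let $\CS(g_t)$ be the fibre integral of
its odd Chern character form over $[0,1]$. Let $\dL(M)$ be the set of maps from
$M$ to the stable unitary group, modulo homotopies for which $\CS(g_t)$ is
exact.

Tradler, Wilson and Zeinalian \cite[Theorem 5.7 and Corollary 5.8]{TWZ1} show
that block sum makes $\dL$ a differential extension of odd $K$-theory. The
curvature of $g$ is $\Ch(g)$, and its underlying class is its homotopy class.
Every even form is $\CS(g_t)$ modulo exact forms for some homotopy with $g_0=1$,
and the action of forms $b$ sends it to the class of $g_1$. Their conjecture is
that this extension is odd differential $K$-theory. By Theorem~\ref{thm:main},
it is a consequence of the following.

\begin{theorem}
The assignment $c(g)=[E_g,\nabla^g]-\ul n$, for $g\colon M\to U(n)$, induces an
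isomorphism of differential extensions $\dL\to\dK$.
\end{theorem}

\begin{proof}
The assignment is natural, takes block sums to sums and vanishes on the constant
map $1$. With $h=g^{-1}$, formula \eqref{eqn:nablag} reads
$\nabla^g=d+\alpha(\theta)h^{-1}dh$, which is the reparametrised segment from
$d$ to $d+h^{-1}dh$. Moving $d\theta$ to the right past an odd form introduces a
sign, so
\[
S(c(g))=-\CS(d,d+h^{-1}dh)=\Ch(g).
\]
Also $\check I(c(g))$ is the homotopy class of $g$, under the clutching
bijection of Section~\ref{S:omega}. The homotopy formula \eqref{eqn:homotopy} in
$\dK$ now gives
\[
c(g_1)-c(g_0)=\check a\big(\CS(g_t)\big)
\]
for every homotopy $g_t$. Hence $c$ descends to $\dL(M)$ and
$c\circ b=\check a$. So $c$ is a map of differential extensions, and it is
bijective by the five lemma applied to \eqref{eqn:exact}.
\end{proof}

\end{document}
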